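\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{times}
\usepackage{enumerate}
\usepackage{titlesec}

\titleformat{\section}
{\filcenter\bfseries\large} {\thesection{.}}{0.2cm}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cD}{\overline{D}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\thispagestyle{empty}

\vspace*{1cm}
\begin{center}
{\bf\LARGE A short construction of complete proper holomorphic embeddings into balls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{quote}
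{\small
\noindent {\bf Abstract}\hspace*{0.1cm}
We give a short, self-contained proof of Drinovec Drnov\v sek's theorem on complete proper
holomorphic embeddings of strictly convex domains with $\Cc^2$-boundary into balls.
Properness and completeness both come from one sum of peak functions whose
coefficient vectors are locally orthogonal.

\vspace*{0.1cm}

\noindent{\bf Keywords}\hspace*{0.1cm} complete embedding, proper holomorphic map, peak function.

\vspace*{0.1cm}

\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H35, 32H02, 32T40}
\end{quote}

\section{Introduction}
\label{sec:intro}

Yang \cite{Ya} asked whether a bounded complex submanifold of a Euclidean space can be complete.
Jones \cite{Jo} found complete bounded discs, and Globevnik \cite{Gl} found complete closed
submanifolds of the ball in every dimension and codimension; the subject is surveyed in \cite{Al}.
One may also try to prescribe the complex structure of the submanifold. Alarc\'on and
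Forstneri\v c \cite{AF} did so for bordered Riemann surfaces, and raised the same problem for balls
of higher dimension. Drinovec Drnov\v sek \cite{DD} solved it in large codimension.
This note gives a simpler proof of her theorem.

We write $\B_m$ for the open unit ball of $\C^m$. A path $\gamma\colon[0,1)\to D$ in a domain $D$
is {\em divergent} if $\gamma(t)$ leaves every compact subset of $D$ as $t\to1$. An immersion
$F\colon D\to\C^m$ is {\em complete} if $F\circ\gamma$ has infinite length for every divergent
path $\gamma$; equivalently, the metric induced by $F$ is complete. As in \cite{DD,FF}, a convex
domain with $\Cc^2$-boundary is {\em strictly convex} if the real Hessian of a defining function
is positive definite on the real tangent spaces of the boundary.

\begin{theorem}[{\cite[Theorem 1.1]{DD}}]
\label{thm:main}
For every bounded strictly convex domain $D\subset\C^n$ with $\Cc^2$-boundary there is an integer
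$s\ge1$, depending only on $D$, for which the following holds. If $p\ge1$ and
$h\colon\cD\to\B_p$ is a continuous map whose restriction to $D$ is an injective holomorphic
immersion, then there is a holomorphic map $f\colon D\to\C^{2s}$ such that $(f,h)$ is a complete
proper holomorphic embedding of $D$ into $\B_{2s+p}$.
\end{theorem}

Like the proof in \cite{DD}, ours repeatedly adds a sum of peak functions that is almost orthogonal
to the current map. This method is due to Forstneri\v c \cite{FF} and L\o w \cite{Lo2}, and grew out
of \cite{HS,Lo1}. Lemmas \ref{lem:convex} and \ref{lem:sums} below are variants of estimates in
\cite[Section 5]{FF}. From \cite{DD} we take the idea of measuring a path between a peak and a small
sphere around it. Gaining length of order $1/k$ by an orthogonal push, at a quadratic cost in the
norm, goes back to Nadirashvili \cite{Na}; see \cite{AL} for complex curves.

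In \cite{DD} the peaks are sorted into families of disjoint balls, each with its own pair of
coordinates, and their decay is tied to the permitted error. Several fractional powers of that
error must then be balanced in an induction with seven conditions, and properness is referred
to \cite{FF}. We make three changes.
\begin{enumerate}[\rm(1)]
\item The peaks are centred on a single net, and their coefficient vectors are chosen one at a time,
each orthogonal to those of its neighbours. (Such choices are familiar from orthogonal
representations of graphs \cite{LSS}.) One inner product then gives the lower bounds for both
the norm and the length.
\item The width of the peaks equals the mesh $r$ of the net. All constants depend only on $D$,
and each step just takes $r$ small enough.
\item Step $k$ uses a share comparable to $1/(k+1)$ of the remaining defect $1-\|(f,h)\|^2$.
Properness and completeness then both follow from the divergence of the harmonic series.
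\end{enumerate}
The proof uses no result from the papers cited above. With one more orthogonality condition it also
makes $f$ continuous on $\cD$, which is not asserted in \cite{DD}; see Remark \ref{rem:cont}.

The strictly pseudoconvex case follows as in \cite{DD}. By Forn\ae ss's theorem \cite{Fo}, a bounded
strictly pseudoconvex domain with $\Cc^2$-boundary has a proper holomorphic embedding $\psi$ into a
bounded strictly convex domain $\Omega\subset\C^m$ with $\Cc^2$-boundary, for some $m$.
Apply Theorem \ref{thm:main} to $\Omega$ and $h(z)=(\epsilon z,0,\ldots,0)$ with $\epsilon>0$ small, and
compose with $\psi$, which takes divergent paths to divergent paths. This gives:

\begin{corollary}[{\cite[Corollary 1.2]{DD}}]
Every bounded strictly pseudoconvex domain in $\C^n$ with $\Cc^2$-boundary has a complete proper
holomorphic embedding into $\B_N$ for all sufficiently large $N$.
\end{corollary}

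\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Fix $D$ as in the theorem. Let $S=bD$, and let $\nu(w)$ be the outer unit normal at $w\in S$.
The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument.

\begin{lemma}
\label{lem:convex}
There are $\alpha,\beta>0$ such that, for every $w\in S$,
\begin{align*}
\Re\langle w-z,\nu(w)\rangle&\ge\alpha\|z-w\|^2\qquad(z\in\cD),\\
\Re\langle w-z,\nu(w)\rangle&\le\beta\|z-w\|^2\qquad(z\in S).
\end{align*}
\end{lemma}

\begin{proof}
For distinct $z,w\in S$ put $Q=\Re\langle w-z,\nu(w)\rangle/\|z-w\|^2$ and $e=(z-w)/\|z-w\|$.
If $\rho$ is a defining function with real Hessian $H_w$ at $w$, Taylor's formula gives
$2\|\nabla\rho(w)\|\,Q=H_w(e,e)+o(1)$ uniformly as $\|z-w\|\to0$. Since $e$ approaches the tangent
space at $w$, the quotient $Q$ lies between two positive constants near the diagonal of $S\times S$.
In particular $S$ contains no segment, so by convexity $Q>0$ everywhere. Compactness now gives both
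inequalities for $z\in S$. The set of $z\in\C^n$ satisfying the first one is a closed ball.
It contains $S$, hence also $\cD$.
\end{proof}

For each $r>0$ choose a maximal set $W=W_r\subset S$ whose points are at mutual distances at least $r$.
Every point of $S$ is at distance less than $r$ from $W$. The open balls of radius $r/2$ centred on $W$
are disjoint, so comparing volumes shows that
\begin{equation}
\label{eq:count}
\text{a closed ball of radius $tr$ contains at most $(2t+1)^{2n}$ points of $W$.}
\end{equation}
To each $w\in W$ we attach the entire function
\[
\phi_w(z)=\exp\bigl(-\langle w-z,\nu(w)\rangle/r^2\bigr).
\]
For integers $t\ge0$ let $\tau(t)=\sum_{j\ge t}(2j+3)^{2n}e^{-\alpha j^2}$, and put $A=\tau(0)$.
These numbers do not depend on $r$, and $\tau(t)\to0$ as $t\to\infty$.

\begin{lemma}
\label{lem:sums}
For all $r>0$, $z\in\cD$ and integers $t\ge0$,
\begin{equation}
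\label{eq:tail}
\sum_{w\in W,\ \|z-w\|\ge tr}|\phi_w(z)|\le\tau(t).
\end{equation}
If $a$ is a continuous scalar or vector valued function on $\cD$, then
\begin{equation}
\label{eq:local}
\lim_{r\to0}\ \sup_{z\in\cD}\ \sum_{w\in W}\|a(z)-a(w)\|\,|\phi_w(z)|=0.
\end{equation}
\end{lemma}

\begin{proof}
At most $(2j+3)^{2n}$ points $w\in W$ satisfy $jr\le\|z-w\|<(j+1)r$, and for each of them
$|\phi_w(z)|\le e^{-\alpha j^2}$ by Lemma \ref{lem:convex}. This proves \eqref{eq:tail}.
Splitting the sum in \eqref{eq:local} at distance $tr$ bounds it by
$A\,\omega(tr)+2\tau(t)\max\|a\|$, where $\omega$ is the modulus of continuity of $a$.
Let $r\to0$ and then $t\to\infty$.
\end{proof}

We now fix the constants, all of which depend only on $D$. Let $\kappa=e^{-\beta}/3$, choose an
integer $M\ge1$ with $\tau(M)\le\kappa$, and set
\[
s=(4M+1)^{2n},\qquad c=\frac{\kappa}{4A}\in(0,1).
\]
The next lemma is the inductive step.

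\begin{lemma}
\label{lem:step}
Let $f\colon\cD\to\C^{2s}$ and $b\colon\cD\to(0,\infty)$ be continuous, let $K\subset D$ be compact,
and let $\delta>0$. Then there are an entire map $g\colon\C^n\to\C^{2s}$ and a relatively open set
$U\subset\cD$ containing $S$ such that
\begin{enumerate}[\rm(a)]
\item $\|g\|<\delta$ on $K$;
\item $-\delta<\|f+g\|^2-\|f\|^2<b^2$ on $\cD$;
\item $\|f+g\|^2-\|f\|^2>c^2b^2$ on $S$;
\item every path in $\cD$ from $K$ to $U$ contains points $x,y$ with
\[\|(f+g)(x)-(f+g)(y)\|>c\min_{\cD}b.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $r>0$, choose unit vectors $v_w\in\C^{2s}$, $w\in W$, one after another, so that
\[
v_w\perp f(w),\qquad v_w\perp v_{w'}\quad\text{if } 0<\|w-w'\|\le2Mr.
\]
This is possible because, by \eqref{eq:count}, each choice is subject to at most $s$ linear conditions.
Put
\[
P=\frac1{2A}\sum_{w\in W}\phi_wv_w,\qquad g=\frac1{2A}\sum_{w\in W}b(w)\phi_wv_w,
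\]
and let $U$ be the union of the sets
\[
U_w=\{z\in\cD:\|z-w\|<r,\ |\phi_w(z)|>3\kappa\},\qquad w\in W.
\]
By Lemma \ref{lem:convex}, $U_w$ contains every $z\in S$ with $\|z-w\|<r$, so $S\subset U$.
We show that (a)--(d) hold for all small $r$. Below, $o(1)$ denotes a quantity that tends to $0$
with $r$, uniformly in all the points involved.

If $\dist(K,S)\ge tr$, then \eqref{eq:tail} gives $\|g\|\le\tau(t)\max b/(2A)$ on $K$.
Taking $t$ large and then $r$ small yields (a).

Next, $\|P\|\le\frac12$ on $\cD$ by \eqref{eq:tail} with $t=0$. Since
$\langle v_w,f(z)\rangle=\langle v_w,f(z)-f(w)\rangle$, applying \eqref{eq:local} to $b$ and to $f$ gives
$g=bP+o(1)$ and $\langle g,f\rangle=o(1)$ on $\cD$. Hence
\begin{equation}
\label{eq:pyth}
\|f+g\|^2-\|f\|^2=b^2\|P\|^2+o(1)\quad\text{on }\cD.
\end{equation}
As $\min b>0$, this proves (b).

Now let $w\in W$ and $z\in\cD$ with $\|z-w\|\le Mr$. By the choice of the vectors,
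\[
2A\langle P(z),v_w\rangle=\phi_w(z)+\sum_{w'\in W,\ \|w'-w\|>2Mr}\phi_{w'}(z)\langle v_{w'},v_w\rangle.
\]
Every $w'$ in this sum satisfies $\|z-w'\|\ge Mr$, so the sum has modulus at most $\tau(M)\le\kappa$.
If $\|z-w\|=Mr$, then \eqref{eq:tail} covers the term $\phi_w(z)$ too, and the whole right side has
modulus at most $\kappa$. Therefore
\begin{equation}
\label{eq:key}
|\langle P(z),v_w\rangle|>4c\ \text{ if } z\in U_w,\qquad
|\langle P(z),v_w\rangle|\le2c\ \text{ if }\|z-w\|=Mr.
\end{equation}
In particular $\|P\|>4c$ on $S$, and (c) follows from \eqref{eq:pyth}.

Finally, let $Mr<\dist(K,S)$. A path from $K$ to a point $x\in U_w$ passes through a point $y$
with $\|y-w\|=Mr$, and $\|P(x)-P(y)\|>2c$ by \eqref{eq:key}. Since $\|x-y\|\le(M+1)r$ and $f$, $b$ are
uniformly continuous,
\[
(f+g)(x)-(f+g)(y)=b(x)\bigl(P(x)-P(y)\bigr)+o(1).
\]
This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
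We construct entire maps $f_k\colon\C^n\to\C^{2s}$ for which
\[
u_k=1-\|h\|^2-\|f_k\|^2
\]
is positive on $\cD$. Start with $f_0=0$ and a nonempty compact set $K_1\subset D$, and let
$\mu=\min_{\cD}u_0>0$. At step $k\ge1$ apply Lemma \ref{lem:step} to
\[
f=f_{k-1},\qquad b=b_k=\sqrt{\frac{u_{k-1}}{k+1}},\qquad K=K_k,\qquad\delta=2^{-k},
\]
obtaining $g_k$ and $U_k$. Put $f_k=f_{k-1}+g_k$, and choose a compact set $K_{k+1}\subset D$ whose
interior contains $K_k$, $\cD\setminus U_k$ and $\{z\in D:\dist(z,S)\ge1/k\}$. By (b) and (c),
\begin{equation}
\label{eq:rec}
\frac{k}{k+1}\,u_{k-1}<u_k<u_{k-1}+2^{-k}\ \text{ on }\cD,\qquad
u_k<\Bigl(1-\frac{c^2}{k+1}\Bigr)u_{k-1}\ \text{ on }S.
\end{equation}
Thus $u_k>0$, and the construction continues. Iterating \eqref{eq:rec} gives
\begin{equation}
\label{eq:bounds}
u_k\ge\frac{\mu}{k+1}\ \text{ on }\cD,\qquad
u_k\le\epsilon_k:=\prod_{j=1}^k\Bigl(1-\frac{c^2}{j+1}\Bigr)\ \text{ on }S,
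\end{equation}
and $\epsilon_k\to0$ because the harmonic series diverges.

By (a), the maps $f_k$ converge locally uniformly on $D$ to a holomorphic map $f$, and
$\|f-f_k\|\le2^{-k}$ on $K_{k+1}$. The map $F=(f,h)$ is an injective immersion because $h$ is one.
It satisfies $\|F\|\le1$, so $F(D)\subset\B_{2s+p}$ by the maximum principle.

\smallskip
\noindent{\em Properness.}
By \eqref{eq:rec}, $1-\|F\|^2\le u_k+2^{-k}$ on $D$ for every $k$. Since $u_k$ is continuous on $\cD$,
\[
\limsup_{z\to S}\bigl(1-\|F(z)\|^2\bigr)\le\epsilon_k+2^{-k}.
\]
Letting $k\to\infty$ shows that $F$ is proper, and hence an embedding.

\smallskip
\noindent{\em Completeness.}
Let $\gamma$ be a divergent path in $D$. For all large $k$ it starts in the interior of $K_k$;
let $t_k$ be the first time it meets $bK_k$. Then $t_k<t_{k+1}$, and $\gamma|_{[t_k,t_{k+1}]}$ is a path
in $K_{k+1}$ from $K_k$ to $bK_{k+1}\subset U_k$. By \eqref{eq:bounds} we have $b_k\ge\sqrt\mu/(k+1)$, so
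(d) gives points $x,y$ on this path with
\[
\|f(x)-f(y)\|\ge\|f_k(x)-f_k(y)\|-2^{1-k}\ge\frac{c\sqrt\mu}{k+1}-2^{1-k}.
\]
This is a lower bound for the length of $F\circ\gamma$ on $[t_k,t_{k+1}]$. Summing over $k$ shows that
$F\circ\gamma$ has infinite length.
\end{proof}

\begin{remark}
\label{rem:cont}
With the same $s$, the map $f$ can be made continuous on $\cD$. (For boundary continuity of
complete curves, see \cite{ADFL}.) Given one more continuous map $q\colon\cD\to\C^{2s}$ in
Lemma \ref{lem:step}, we may also require $v_w\perp q(w)$, because $s+1<2s$. Then \eqref{eq:local}
gives $|\langle g,q\rangle|<\delta$ on $\cD$ for small $r$. At step $k\ge2$ take $q=f_m$, where $m$ is the
power of $2$ with $m<k\le2m$. On $S$ we get
\[
\|f_k-f_m\|^2=u_m-u_k-2\Re\sum_{j=m+1}^k\langle g_j,f_m\rangle\le\epsilon_m+2^{1-m}=O(m^{-c^2}).
\]
The square roots of these bounds are summable over $m=1,2,4,\ldots$. Hence $f_k$ converges uniformly
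on $S$, and by the maximum principle on $\cD$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
Alarc\'on, A.:
The Yang problem for complete bounded complex submanifolds: a survey.
\texttt{arXiv:2212.08521}

\bibitem{ADFL}
Alarc\'on, A.; Drinovec Drnov\v sek, B.; Forstneri\v c, F.; L\'opez, F.J.:
Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves.
Proc.\ Lond.\ Math.\ Soc.\ (3) {\bf 111} (2015) 851--886

\bibitem{AF}
Alarc\'on, A.; Forstneri\v c, F.:
Every bordered Riemann surface is a complete proper curve in a ball.
Math.\ Ann.\ {\bf 357} (2013) 1049--1070

\bibitem{AL}
Alarc\'on, A.; L\'opez, F.J.:
Null curves in $\C^3$ and Calabi--Yau conjectures.
Math.\ Ann.\ {\bf 355} (2013) 429--455

\bibitem{DD}
Drinovec Drnov\v sek, B.:
Complete proper holomorphic embeddings of strictly pseudoconvex domains into balls.
J.\ Math.\ Anal.\ Appl.\ {\bf 431} (2015) 705--713; \texttt{arXiv:1501.00588}

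\bibitem{Fo}
Forn\ae ss, J.E.:
Embedding strictly pseudoconvex domains in convex domains.
Amer.\ J.\ Math.\ {\bf 98} (1976) 529--569

\bibitem{FF}
Forstneri\v c, F.:
Embedding strictly pseudoconvex domains into balls.
Trans.\ Amer.\ Math.\ Soc.\ {\bf 295} (1986) 347--368

\bibitem{Gl}
Globevnik, J.:
A complete complex hypersurface in the ball of $\C^N$.
Ann.\ of Math.\ (2) {\bf 182} (2015) 1067--1091

\bibitem{HS}
Hakim, M.; Sibony, N.:
Fonctions holomorphes born\'ees sur la boule unit\'e de $\C^n$.
Invent.\ Math.\ {\bf 67} (1982) 213--222

\bibitem{Jo}
Jones, P.W.:
A complete bounded complex submanifold of $\C^3$.
Proc.\ Amer.\ Math.\ Soc.\ {\bf 76} (1979) 305--306

\bibitem{LSS}
Lov\'asz, L.; Saks, M.; Schrijver, A.:
Orthogonal representations and connectivity of graphs.
Linear Algebra Appl.\ {\bf 114/115} (1989) 439--454; correction, {\bf 313} (2000) 101--105

\bibitem{Lo1}
L\o w, E.:
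A construction of inner functions on the unit ball in $\C^p$.
Invent.\ Math.\ {\bf 67} (1982) 223--229

\bibitem{Lo2}
L\o w, E.:
Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls.
Math.\ Z.\ {\bf 190} (1985) 401--410

\bibitem{Na}
Nadirashvili, N.:
Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces.
Invent.\ Math.\ {\bf 126} (1996) 457--465

\bibitem{Ya}
Yang, P.:
Curvature of complex submanifolds of $\C^n$.
Several complex variables, Proc.\ Sympos.\ Pure Math.\ XXX, Part 2, 135--137,
Amer.\ Math.\ Soc., Providence, R.I.\ (1977)

\end{thebibliography}
\end{document}
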